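\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,bm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Cohesive slip without convexity]{Energetic evolutions for plates with cohesive slip: existence without convexity or regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

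\begin{abstract}
We study two linearly elastic plates joined by a cohesive interface which remembers the largest slip attained so far. Riva proved that energetic solutions exist when the total energy is uniformly convex and the data are regular. We remove both restrictions. Existence holds for all bounded measurable coercive elastic tensors, all stable initial data, and a class of cohesive laws containing every admissible law with linear unloading. The same is true when the plates undergo gradient damage, with any exponent $r>1$. The main tool is an energy estimate which recovers the irreversible variable, up to a small error, from a bounded number of slips. For continuous tensors we also treat heterogeneous mixed-mode interfaces. An example shows that existence may fail if the cohesive density is only assumed to be monotone in the history variable.
\end{abstract}

\maketitle
\tableofcontents

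\section*{Introduction}

In a cohesive zone model \cite{Barenblatt} the force across an interface fades gradually as its two sides separate or slide. The process is irreversible, and the usual way to record this is to let the energy depend on the largest opening, or slip, attained in the past. A supremum in time behaves badly under limits, and this is a basic obstacle in the construction of quasistatic evolutions.

We address this difficulty for the model of two sliding plates analyzed by Riva \cite{Riva}. The plates share a reference configuration $\Omega\subseteq\R^n$, their in-plane displacements are $u_1,u_2$, and the energy is
\[
\sum_{i=1}^2\frac12\int_\Omega\C_ie(u_i):e(u_i)\d x+\int_\Omega\Phi(|u_1-u_2|,\delta_h)\d x,\qquad \delta_h(t)=\essup_{s\in[0,t]}|u_1(s)-u_2(s)|.
\]
The function $\delta_h$ is the history slip. An energetic solution \cite{MR} minimizes this energy at every time and satisfies an energy balance.

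Time discretization meets two problems. The discrete history slips have no evident compactness, and their limit $\gamma$, if there is one, may be larger than the history slip of the limit displacements. In \cite[Theorem~1.7]{Riva} the first problem is solved by elliptic regularity, which requires continuous tensors. The second is solved by a time-regularity argument from the one-dimensional work \cite{BCFR}. That argument needs a uniformly convex total energy, so the interface may soften only slowly. It is not available for damageable plates, for which \cite[Theorem~4.1]{Riva} gives only a \emph{generalized} solution, with a fictitious variable $\gamma\ge\delta_h$ in place of $\delta_h$. The later existence results for mixed-mode interfaces \cite{FR} and for debonding \cite{Riva2} also concern generalized solutions.

The situation is similar for cracks along a prescribed path. Dal Maso and Zanini \cite{DZ} obtained evolutions with the true maximal opening when no energy is recovered in unloading. For a general unloading response, Cagnetti and Toader \cite{CT} had to replace the internal variable by a Young measure. In the recent result of Crismale and Friedrich \cite{CF} on unprescribed cracks the cohesive law is again of the type used in \cite{DZ}.

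Our main result, Theorem~\ref{mainthm}, gives energetic solutions with the true history slip under no convexity or regularity assumption. It also shows that the displacement of \emph{every} generalized solution is a true solution. Theorem~\ref{thm:damage} does the same for damageable plates, and replaces the condition $r>n$ of \cite{Riva} on the damage gradient by $r>1$.

Besides the standard requirements on $\Phi$, we use a structural condition, ($\Phi3$) below. It is automatic for densities with quadratic unloading branches, such as those of \cite{Riva}. It cannot simply be dropped: in Theorem~\ref{thm:counter} we exhibit a Lipschitz density, nondecreasing in both variables, for which there is no energetic solution on any time interval. In that example a growth of the history is felt by some slips and not by others. For continuous tensors and Lipschitz densities this is the only obstruction, even for the mixed-mode interfaces of \cite{FR} (Theorem~\ref{thm:mixed}).

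The proof starts from the usual derivation of the lower energy inequality \cite{DFT}, in which stability at time $s_{j-1}$ is tested with the state at time $s_j$. Writing $\delta=|u_1-u_2|$, that computation discards the nonnegative term
\[
\sum_j\int_\Omega\big(\Phi(\delta(s_j),\gamma(s_j))-\Phi(\delta(s_j),\gamma(s_{j-1}))\big)\d x .
\]
We show that this term controls the gap between $\gamma$ and $\max_j\delta(s_j)$. We also show that, for the discrete evolutions, it can be made small with a number of nodes independent of the time step. Maxima of a bounded number of slips form a compact set, so one estimate solves both problems. The use of the energy balance to identify an internal variable goes back to \cite{DZ}, and appears in \cite{CLO} for a fatigue model. In those papers no energy is recovered in unloading.

Section~\ref{sec:setting} contains the assumptions and the main theorem. In Section~\ref{sec:sampling} we prove the estimate just described, in an abstract framework which also covers damage. Section~\ref{sec:proof} completes the proof of the main theorem, and Section~\ref{sec:damage} treats damageable plates. Section~\ref{sec:sharp} examines what happens without ($\Phi3$).

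\section*{Notation and preliminaries}

We write $\vee$ and $\wedge$ for maximum and minimum, and $e(u)$ for the symmetric gradient. Given a finite measure space $(X,\mu)$, the set of measurable functions with values in $[0,+\infty]$, modulo null sets, is $L^0(X)^+$. Every family in $L^0(X)^+$ has a least upper bound for the a.e.\ order, denoted by $\essup$. The bounded, everywhere defined maps from $[0,T]$ to a normed space $V$ form the set $B([0,T];V)$.

Throughout, $\Omega\subseteq\R^n$ is a bounded connected open set with Lipschitz boundary, and $\partial_D\Omega\subseteq\partial\Omega$ has positive $\mc H^{n-1}$ measure. By $H^1_{D,f}$ we mean the functions of $H^1(\Omega;\R^n)$ which equal $f$ on $\partial_D\Omega$. The Korn--Poincar\'e inequality reads
\begin{equation}\label{korn}
\|v\|_{H^1(\Omega)}\le K_2\|e(v)\|_{L^2(\Omega)}\qquad\text{for all }v\in H^1_{D,0}.
\end{equation}

\section{Setting and main result}\label{sec:setting}

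\subsection{Elastic energy}
For $\bm u=(u_1,u_2)\in H^1(\Omega;\R^n)^2$ let
\[
\mc E(\bm u):=\sum_{i=1}^2\frac12\int_\Omega\C_i(x)e(u_i):e(u_i)\d x .
\]
Our only assumption on the tensors is the following.
\begin{itemize}
\item[(C)] The $\C_i$ are bounded measurable fields of symmetric linear operators on $\R^{n\times n}_{\rm sym}$, and there is $c>0$ with $\C_i(x)A:A\ge c|A|^2$ for all $A\in\R^{n\times n}_{\rm sym}$ and a.e.\ $x$.
\end{itemize}

\subsection{Cohesive interfacial energy}
The interface stores the energy
\[
\mc K(\delta,\gamma):=\int_\Omega\Phi(\delta(x),\gamma(x))\d x ,
\]
where $\Phi\colon[0,+\infty)\times[0,+\infty]\to[0,+\infty)$. The value $+\infty$ is allowed in the second variable because, with rough data, we have no pointwise bound on the history slip. We assume:
\begin{itemize}
\item[($\Phi1$)] $\Phi$ is bounded and continuous;
\item[($\Phi2$)] $\Phi(y,\cdot)$ is nondecreasing and $\Phi(y,z)=\Phi(y,y\vee z)$;
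\item[($\Phi3$)] there are a nonatomic Radon measure $\nu\ge0$ on $(0,+\infty)$ and a continuous positive function $a$ on $\{0\le y<s<+\infty\}$ such that
\[
\Phi(y,z)=\Phi(y,y)+\int_{(y,z)}a(y,s)\d\nu(s)\qquad\text{for }y<z\le+\infty .
\]
\end{itemize}
Condition ($\Phi3$) holds whenever $\partial_z\Phi$ is continuous and positive on $\{y<z\}$. It also holds, with $a\equiv1$, for densities depending only on $y\vee z$. The main example is the law with linear unloading,
\begin{equation}\label{Phi}
\Phi(y,z)=\begin{cases}\psi(z)-\dfrac{\psi'(z)}{2z}(z^2-y^2)&\text{if }y<z<+\infty,\\ \psi(y)&\text{if }y\ge z,\end{cases}\qquad\Phi(y,+\infty)=\sup\psi .
\end{equation}
For such laws ($\Phi3$) is no restriction at all.

\begin{prop}\label{prop:quadratic}
Let $\psi\in C^1([0,+\infty))$ be bounded and nondecreasing, with $\psi(0)=0$. The density \eqref{Phi} satisfies \textup{($\Phi2$)} if and only if $k(z):=\psi'(z)/z$ is nonincreasing. In that case it also satisfies \textup{($\Phi1$)} and \textup{($\Phi3$)}.
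\end{prop}
\begin{proof}
For $y<z<+\infty$ we have $\Phi(y,z)=\psi(y)+\int_y^zs\,(k(s)-k(z))\d s$. Suppose that $k(y)<k(z')$ for some $0<y<z'$, and let $z$ be the first maximum point of $k$ in $[y,z']$. Then $\Phi(y,z)<\Phi(y,y)$, so ($\Phi2$) fails.

Let now $k$ be nonincreasing. For $y<z$ we then have $0\le\Phi(y,z)\le\psi(z)$ and $\Phi(y,z)\ge\psi(z)-z\psi'(z)/2$. Since $z\psi'(z)\le\frac83(\psi(z)-\psi(z/2))$ vanishes both at $0$ and at $+\infty$, ($\Phi1$) follows. Fubini's theorem gives ($\Phi3$) with $\nu=-\mathrm dk$ and $a(y,s)=(s^2-y^2)/2$, and hence ($\Phi2$).
\end{proof}

This includes all the densities of \cite{Riva}, where $\psi$ is concave, strictly increasing, of class $C^2$ and has $\psi''$ close to zero. It also includes laws with complete delamination or with an initial elastic branch.

We measure the history through the energy left after complete unloading,
\[
D(z):=\Phi(0,z),\qquad z\in[0,+\infty].
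\]
If $z<z'$ and $D(z)=D(z')$, then $\nu((z,z'))=0$. Therefore
\begin{equation}\label{equiv}
D(z)=D(z')\quad\Longrightarrow\quad\Phi(\cdot,z)=\Phi(\cdot,z').
\end{equation}

\begin{lemma}\label{lemma:cont}
Let $\delta_k,\delta$ be finite a.e. If $\delta_k\to\delta$ in measure and $D(\gamma_k)\to D(\gamma)$ in $L^1$, then $\mc K(\delta_k,\gamma_k)\to\mc K(\delta,\gamma)$.
\end{lemma}
\begin{proof}
Let $y_k\to y$ and $D(z_k)\to D(z)$. Every cluster point $z'\in[0,+\infty]$ of $(z_k)$ has $D(z')=D(z)$, so $\Phi(y_k,z_k)\to\Phi(y,z)$ by \eqref{equiv}. Now apply dominated convergence along a.e.\ convergent subsequences.
\end{proof}

\subsection{External loading and initial conditions}
Both plates are subject to the boundary datum
\begin{equation}\label{loading}
w\in AC([0,T];H^1(\Omega;\R^n)),
\end{equation}
and we put $\bm w:=(w,w)$. The total energy is
\[
\mc F(t,\bm u,\gamma):=\mc E(\bm u)+\mc K(|u_1-u_2|,\gamma)\qquad\text{if }\bm u\in(H^1_{D,w(t)})^2,
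\]
and $+\infty$ otherwise. An initial datum $\bm u^0$ is \emph{stable} if it minimizes $\mc F(0,\cdot,|u^0_1-u^0_2|)$.

\begin{rmk}\label{rmk:stable}
Stable data exist for every $w(0)$, a point left open in \cite{Riva}. Indeed, let $\bm u^0$ minimize $\mc F(0,\cdot,0)$ and let $\delta^0=|u_1^0-u_2^0|$. By ($\Phi2$), for every $\bm v$,
\[
\mc F(0,\bm u^0,\delta^0)=\mc F(0,\bm u^0,0)\le\mc F(0,\bm v,0)\le\mc F(0,\bm v,\delta^0).
\]
\end{rmk}

\subsection{Energetic solutions}

\begin{defi}\label{def:sol}
Let $\bm u\in B([0,T];H^1(\Omega;\R^n)^2)$. Let $\gamma\colon[0,T]\to L^0(\Omega)^+$ be nondecreasing, with $\gamma(t)\ge|u_1(t)-u_2(t)|$ for all $t$ and equality at $t=0$. The pair $(\bm u,\gamma)$ is a \emph{generalized solution} if for all $t\in[0,T]$:
\begin{itemize}
\item[\textup{(GS)}] $\bm u(t)$ minimizes $\mc F(t,\cdot,\gamma(t))$;
\item[\textup{(EB)}] $\displaystyle\mc F(t,\bm u(t),\gamma(t))=\mc F(0,\bm u(0),\gamma(0))+\int_0^t\sum_{i=1}^2\int_\Omega\C_ie(u_i(s)):e(\dot w(s))\d x\d s$,
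\end{itemize}
where the integrand is required to be measurable in $s$. The function $\bm u$ is an \emph{energetic solution} if this holds with $\gamma$ equal to the history slip
\[
\delta_h(t):=\essup_{s\in[0,t]}|u_1(s)-u_2(s)| .
\]
\end{defi}

The second notion is that of \cite[Definition~1.5]{Riva}. Stability of the initial datum is clearly necessary for existence.

\begin{thm}\label{mainthm}
Assume \textup{(C)}, \textup{($\Phi1$)--($\Phi3$)} and \eqref{loading}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every stable $\bm u^0$ there is an energetic solution $\bm u$, measurable in time, with $\bm u(0)=\bm u^0$.
\item If $(\bm u,\gamma)$ is a generalized solution, then $D(\gamma(t))=D(\delta_h(t))$ for all $t$, and $\bm u$ is an energetic solution. In particular $\gamma=\delta_h$ if $D$ is strictly increasing.
\end{enumerate}
Moreover, every energetic solution has the following properties.
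\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item If the $\C_i$ are continuous in $\Omega$ and $\Phi(\cdot,z)$ is Lipschitz uniformly in $z$, then $\bm u\in B([0,T];C^{0,\vartheta}(\overline{\Omega'};\R^n)^2)$ for all $\Omega'\subset\subset\Omega$ and $\vartheta\in(0,1)$, and $\delta_h$ is a pointwise supremum.
\item If, for some $0\le\lambda<c/(2K_2^2)$, the functions $y\mapsto\Phi(y,z)+\lambda y^2/2$ are all convex and nondecreasing, then $\bm u\in AC([0,T];H^1(\Omega;\R^n)^2)$.
\end{enumerate}
\end{thm}

When both (iii) and (iv) apply, $\bm u$ and $\delta_h$ are continuous in $[0,T]\times\Omega$ by the Ascoli--Arzel\`a theorem. Thus Theorem~\ref{mainthm} contains \cite[Theorem~1.7]{Riva}. Outside the range of (iv) it may happen that all solutions jump, see Remark~\ref{rmk:jump}. We do not discuss uniqueness.

\section{Sampling the history slip}\label{sec:sampling}

\subsection{An abstract framework}
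Let $(X,\mu)$ be a finite measure space and let $\mc K(\delta,\gamma)=\int_X\Phi(\delta,\gamma)\d\mu$. Lemma~\ref{lemma:cont} remains true. Let $Q$ be a metric space of states. A state $q$ has a bulk energy $E(t,q)\in[0,+\infty)$, an a.e.\ finite slip $\delta(q)\in L^0(X)^+$, and a damage $\bm\alpha(q)\in L^1(X;[0,1])^2$. We write $q\preceq p$ if $\bm\alpha(q)\le\bm\alpha(p)$ componentwise. Without damage we take $\bm\alpha\equiv0$, and then $q\preceq p$ always holds. We assume:
\begin{itemize}
\item[(A1)] The sets $Q_R:=\{E(0,\cdot)\le R\}$ are compact. On each of them $\delta$ is continuous in measure and $\bm\alpha$ is continuous in $L^1$.
\item[(A2)] $E(t,q)=E(0,q)+\int_0^tP(r,q)\d r$, where $P$ is measurable in time and continuous in $q$ on each $Q_R$. Moreover $|P(t,q)|\le g(t)(1+E(t,q))$ for some $g\in L^1(0,T)$.
\item[(A3)] If $q_k\to q$ in some $Q_R$ and $q\preceq p$, there are $p_k\to p$ with $q_k\preceq p_k$ and
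\[
\limsup_{k\to\infty}\big(E(0,p_k)-E(0,q_k)\big)\le E(0,p)-E(0,q).
\]
\end{itemize}
By Gronwall's lemma,
\begin{equation}\label{gronwall}
1+E(t,q)\le e^{\|g\|_{L^1}}(1+E(s,q))\qquad\text{for all }s,t\in[0,T].
\end{equation}
Since $C^0(Q_R)$ is separable, $t\mapsto P(t):=P(t,\cdot)$ therefore belongs to $L^1(0,T;C^0(Q_R))$. In particular $E(t,\cdot)-E(0,\cdot)$ is continuous on $Q_R$. We extend $P$ by zero outside $[0,T]$ and, for fixed $R$, we set
\[
\omega(h):=\sup_{0<\sigma\le h}\int_\R\|P(r+\sigma)-P(r)\|\d r+2\sup_{t\in\R}\int_t^{t+h}\|P(r)\|\d r ,
\]
with the norm of $C^0(Q_R)$. Then $\omega(h)\to0$ as $h\to0$.

Let $F(t,q,\gamma):=E(t,q)+\mc K(\delta(q),\gamma)$. We say that $q$ is \emph{$(t,\gamma)$-stable} if $F(t,q,\gamma)\le F(t,p,\gamma)$ for all $p\succeq q$. An \emph{evolution} is a pair of nondecreasing maps $q\colon[0,T]\to Q_R$, for some $R$, and $\gamma\colon[0,T]\to L^0(X)^+$, such that $\gamma(t)\ge\delta(q(t))$, $\gamma(0)=\delta(q(0))$, and $t\mapsto P(t,q(t))$ is measurable. Its energy excess and its history slip are
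\begin{gather*}
\Delta(t):=F(t,q(t),\gamma(t))-F(0,q(0),\gamma(0))-\int_0^tP(r,q(r))\d r,\\
\delta_h(t):=\essup_{s\in[0,t]}\delta(q(s)).
\end{gather*}
An evolution is a \emph{generalized solution} if $q(t)$ is $(t,\gamma(t))$-stable and $\Delta(t)=0$ for all $t$.

\begin{thm}\label{thm:abstract}
Assume \textup{($\Phi1$)--($\Phi3$)} and \textup{(A1)--(A3)}. If $q^0$ is $(0,\delta(q^0))$-stable, there is a generalized solution with $q$ measurable and $q(0)=q^0$. Every generalized solution satisfies $D(\gamma(t))=D(\delta_h(t))$ for all $t$, and $(q,\delta_h)$ is again a generalized solution.
\end{thm}

The proof is completed in Section~\ref{subsec:identification}.

\subsection{Time-discretization scheme}\label{subsec:scheme}
Let $T/\tau\in\N$, $t^k:=k\tau$ and $\gamma^0:=\delta(q^0)$. For $k\ge1$ choose
\[
q^k\in\argmin_{p\succeq q^{k-1}}F(t^k,p,\gamma^{k-1}),\qquad\gamma^k:=\gamma^{k-1}\vee\delta(q^k).
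\]
Minimizers exist by (A1), \eqref{gronwall} and Lemma~\ref{lemma:cont}. For $t\in[t^k,t^{k+1})\cap[0,T]$ we put $(t^\tau,q^\tau(t),\gamma^\tau(t)):=(t^k,q^k,\gamma^k)$.

\begin{prop}\label{prop:discrete}
There is $R$, independent of $\tau$, such that $(q^\tau,\gamma^\tau)$ is an evolution in $Q_R$. Its excess is nonpositive, $q^\tau(t)$ is $(t^\tau,\gamma^\tau(t))$-stable, and
\begin{equation}\label{almoststable}
F(s,q^\tau(s),\gamma^\tau(s))\le F(s,p,\gamma^\tau(s))+\omega(\tau)\qquad\text{whenever }q^\tau(s)\preceq p\in Q_R .
\end{equation}
\end{prop}
\begin{proof}
By ($\Phi2$) and minimality, for $p\succeq q^{k-1}$ we have
\[
F(t^k,q^k,\gamma^k)=F(t^k,q^k,\gamma^{k-1})\le F(t^k,p,\gamma^{k-1})\le F(t^k,p,\gamma^k).
\]
This gives stability. The choice $p=q^{k-1}$ in the first inequality gives
\[
F(t^k,q^k,\gamma^k)\le F(t^{k-1},q^{k-1},\gamma^{k-1})+\int_{t^{k-1}}^{t^k}P(r,q^{k-1})\d r .
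\]
The excess is constant on each $[t^k,t^{k+1})$, so it is nonpositive. Hence $f(t):=F(t,q^\tau(t),\gamma^\tau(t))$ satisfies $f(t)\le f(0)+\int_0^tg(1+f)\d r$, and Gronwall's lemma with \eqref{gronwall} yields $R$. Finally, $|E(s,\cdot)-E(s^\tau,\cdot)|\le\omega(\tau)/2$ on $Q_R$, which gives \eqref{almoststable}.
\end{proof}

\subsection{The sampling estimate}
The first ingredient is a pointwise inequality. It is essential that its constant does not depend on $N$.

\begin{lemma}\label{lemma:chain}
For every $\eps>0$ there is $C_\eps$ with the following property. If $N\in\N$, $y_0,\dots,y_N\in[0,+\infty)$ and $y_0=z_0\le z_1\le\dots\le z_N\le+\infty$, then
\[
D(z_N)-\max_{0\le j\le N}D(y_j)\le\eps+C_\eps\sum_{j=1}^N\big(\Phi(y_j,z_j)-\Phi(y_j,z_{j-1})\big).
\]
\end{lemma}
\begin{proof}
As $D$ is continuous on $[0,+\infty]$, there are $0<\theta<Z<+\infty$ such that $D(s+\theta)-D(s)\le\eps/2$ for all $s$, and $D(+\infty)-D(Z)\le\eps/2$. Let $C_\eps$ be the maximum of $a(0,s)/a(y,s)$ on the compact set $\{y\ge0,\ y+\theta\le s\le Z\}$. Put $m:=\max_jy_j$, and consider the possibly empty interval $I:=(m+\theta,z_N\wedge Z)$. Then
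\[
D(z_N)-D(m)\le\eps+\int_Ia(0,s)\d\nu(s).
\]
Since $z_0\le m$, the sets $I_j:=I\cap(z_{j-1},z_j)$ cover $I$ up to finitely many points. On $I_j$ we have $y_j+\theta\le s\le Z$. By ($\Phi2$) and ($\Phi3$),
\[
\int_{I_j}a(0,s)\d\nu(s)\le C_\eps\int_{I_j}a(y_j,s)\d\nu(s)\le C_\eps\big(\Phi(y_j,z_j)-\Phi(y_j,z_{j-1})\big).
\]
It remains to sum over $j$.
\end{proof}

The second ingredient is the approximation of the work by Riemann sums, as in \cite{DFT}. The classical device of averaging over shifted grids gives a bound which is uniform with respect to the evolution.

\begin{lemma}\label{lemma:riemann}
Let $(q,\gamma)$ be an evolution in $Q_R$, let $t\in(0,T]$ and $h>0$. There is a partition $0=s_0<\dots<s_N=t$ with $N\le T/h+2$ such that
\[
\sum_{j=1}^N\int_{s_{j-1}}^{s_j}\big(P(r,q(r))-P(r,q(s_j))\big)\d r\le\omega(h).
\]
\end{lemma}
\begin{proof}
Let $\pi(r):=P(r,q(r))$ for $r\le t$, and $\pi(r):=0$ for $r>t$. Given $\theta\in(0,h)$, take as interior nodes the points of $\theta+h\mathbb Z$ in $(0,t)$. Let $r_\theta$ be the first point of $\theta+h\mathbb Z$ in $[r,+\infty)$. If $r\in(s_{j-1},s_j)$, then $s_j=r_\theta\wedge t$. Distinguishing the cases $r_\theta\le t$ and $r_\theta>t$, we find
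\[
P(r,q(r))-P(r,q(s_j))\le\pi(r)-\pi(r_\theta)+\|P(r_\theta)-P(r)\|+\chi_{(t-h,t)}(r)\|P(r)\| .
\]
Integrate the right-hand side over $r\in(0,t)$ and average over $\theta$. For fixed $r$ the quantity $r_\theta-r$ is uniformly distributed in $(0,h)$, so the result is
\[
\frac1h\int_0^h\Big(\int_0^\sigma\pi(r)\d r+\int_0^t\|P(r+\sigma)-P(r)\|\d r\Big)\d\sigma+\int_{t-h}^t\|P(r)\|\d r\le\omega(h).
\]
Hence some $\theta$ has the required property.
\end{proof}

\begin{prop}\label{prop:sampling}
Let $(q,\gamma)$ be an evolution in $Q_R$ such that, for some $\rho\ge0$,
\[
F(s,q(s),\gamma(s))\le F(s,q(s'),\gamma(s))+\rho\qquad\text{for all }s\le s'.
\]
Let $t\in(0,T]$ and $h>0$. Then
\begin{equation}\label{lower}
S:=\Delta(t)+\omega(h)+(T/h+2)\rho\ge0 .
\end{equation}
Moreover, there are $s_0,\dots,s_N\in[0,t]$, with $N\le T/h+2$, such that for all $\eps>0$
\begin{equation}\label{sampling}
\Big\|D(\gamma(t))-\max_{0\le j\le N}D\big(\delta(q(s_j))\big)\Big\|_{L^1(X)}\le\eps\mu(X)+C_\eps S .
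\end{equation}
\end{prop}
\begin{proof}
Take the partition of Lemma~\ref{lemma:riemann}. Write $q_j=q(s_j)$, $\gamma_j=\gamma(s_j)$, and
\[
d_j:=\mc K(\delta(q_j),\gamma_j)-\mc K(\delta(q_j),\gamma_{j-1})\ge0 .
\]
By assumption,
\begin{align*}
F(s_{j-1},q_{j-1},\gamma_{j-1})&\le F(s_{j-1},q_j,\gamma_{j-1})+\rho\\
&=F(s_j,q_j,\gamma_j)-\int_{s_{j-1}}^{s_j}P(r,q_j)\d r-d_j+\rho .
\end{align*}
Summing over $j$ gives $\sum_jd_j\le S$, and so \eqref{lower}. Now apply Lemma~\ref{lemma:chain} with $y_j=\delta(q_j)(x)$ and $z_j=\gamma_j(x)$, and integrate over $X$. This proves \eqref{sampling}, because the function inside the norm is nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

We first prove Theorem~\ref{thm:abstract}, and then specialize it to the plates.

\subsection{Extraction of convergent subsequences}

\begin{prop}\label{prop:compact}
There are a sequence $\tau_k\to0$ and a nondecreasing $\gamma\colon[0,T]\to L^0(X)^+$, with $\gamma(0)=\delta(q^0)$, such that for every $t$:
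\begin{itemize}
\item $D(\gamma^{\tau_k}(t))\to D(\gamma(t))$ in $L^1(X)$, and $\bm\alpha(q^{\tau_k}(t))$ converges in $L^1(X)^2$;
\item every cluster point $q$ of $(q^{\tau_k}(t))_k$ satisfies $\delta(q)\le\gamma(t)$.
\end{itemize}
\end{prop}
\begin{proof}
For $h>0$ let $Z_h$ be the set of all functions $\max_{0\le j\le N}D(\delta(p_j))$ with $p_j\in Q_R$ and $N\le T/h+2$. It is compact in $L^1(X)$, being a continuous image of a finite power of $Q_R$. Propositions~\ref{prop:discrete} and~\ref{prop:sampling}, with $\rho=\omega(\tau)$, give
\[
\limsup_{\tau\to0}\dist\big(D(\gamma^\tau(t)),Z_h\big)\le\eps\mu(X)+C_\eps\omega(h).
\]
The right-hand side is arbitrarily small if we choose first $\eps$ and then $h$. So, for every $t$ and every sequence $\tau_k\to0$, the sequence $f_k(t):=D(\gamma^{\tau_k}(t))$ is totally bounded in $L^1(X)$.

By Helly's theorem we may assume that $\int_Xf_k(t)\d\mu$ converges for all $t$ to a nondecreasing function $\phi(t)$. By a diagonal argument we may assume that $f_k(s)$ converges for all $s$ in a countable dense set containing the discontinuities of $\phi$. Monotonicity gives $\|f_k(t)-f_k(s)\|_{L^1}\to|\phi(t)-\phi(s)|$, so $(f_k(t))_k$ is a Cauchy sequence for every other $t$ as well. Call the limit $f(t)$. The same reasoning applies to the components of $\bm\alpha(q^{\tau_k}(t))$, which are nondecreasing in $t$ and lie in a compact set.

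Put $\gamma(0):=\delta(q^0)$ and, for $t>0$,
\[
\gamma(t)(x):=\max\{z\in[0,+\infty]:D(z)\le f(t)(x)\}.
\]
Then $\gamma$ is nondecreasing and $D(\gamma(t))=f(t)$. A cluster point $q$ of $(q^{\tau_k}(t))_k$ satisfies $D(\delta(q))\le f(t)$, hence $\delta(q)\le\gamma(t)$ for $t>0$. For $t=0$ we have $q=q^0$.
\end{proof}

\begin{prop}\label{prop:limit}
There is a measurable $q\colon[0,T]\to Q_R$ such that each $q(t)$ is a cluster point of $(q^{\tau_k}(t))_k$ and $(q,\gamma)$ is a generalized solution.
\end{prop}
\begin{proof}
Write $q_k=q^{\tau_k}$ and $\gamma_k=\gamma^{\tau_k}$. Following \cite{DFT}, we select the limit by means of the powers $\pi_k(t):=P(t,q_k(t))$. Let $\pi:=\limsup_k\pi_k$, and let $A(t)$ be the set of limits of $q_k(t)$ along subsequences on which $\pi_k(t)\to\pi(t)$. It is nonempty and compact. It meets a closed set $C\subseteq Q_R$ exactly when
\[
\liminf_{k\to\infty}\big(\dist(q_k(t),C)+|\pi_k(t)-\pi(t)|\big)=0,
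\]
which is a measurable condition on $t$. A measurable multifunction with nonempty closed values in a complete separable metric space has a measurable selection \cite{KRN}. Let $q(t)\in A(t)$ be such a selection. Then $P(t,q(t))=\pi(t)$, and $(q,\gamma)$ is an evolution by Proposition~\ref{prop:compact}.

Fix $t$ and a subsequence along which $q_k(t)\to q(t)$. Given $p\succeq q(t)$, take $p_k$ as in (A3). These states lie in a fixed sublevel, on which $E(t^{\tau_k},\cdot)-E(0,\cdot)$ converges uniformly to the continuous function $E(t,\cdot)-E(0,\cdot)$. By discrete stability, (A3) and Lemma~\ref{lemma:cont},
\begin{align*}
0&\le\limsup_{k\to\infty}\big(F(t^{\tau_k},p_k,\gamma_k(t))-F(t^{\tau_k},q_k(t),\gamma_k(t))\big)\\
&\le F(t,p,\gamma(t))-F(t,q(t),\gamma(t)).
\end{align*}
So $q(t)$ is $(t,\gamma(t))$-stable.

The discrete excess is nonpositive. Lower semicontinuity of $E(t,\cdot)$, Lemma~\ref{lemma:cont} and Fatou's lemma therefore give
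\[
F(t,q(t),\gamma(t))-F(0,q^0,\gamma(0))\le\limsup_{k\to\infty}\int_0^t\pi_k\d r\le\int_0^t\pi\d r,
\]
that is, $\Delta(t)\le0$. The opposite inequality follows from \eqref{lower} with $\rho=0$, letting $h\to0$.
\end{proof}

\subsection{Identification of the irreversible variable}\label{subsec:identification}
Let $(q,\gamma)$ be any generalized solution. Proposition~\ref{prop:sampling} applies with $\rho=0$ and $\Delta=0$. Since $\max_j\delta(q(s_j))\le\delta_h(t)\le\gamma(t)$, we get
\[
\|D(\gamma(t))-D(\delta_h(t))\|_{L^1(X)}\le\eps\mu(X)+C_\eps\omega(h).
\]
Letting $h\to0$ and then $\eps\to0$ gives $D(\gamma(t))=D(\delta_h(t))$. By \eqref{equiv} the functionals $F(t,\cdot,\gamma(t))$ and $F(t,\cdot,\delta_h(t))$ coincide, so $(q,\delta_h)$ is a generalized solution. Together with Proposition~\ref{prop:limit}, this proves Theorem~\ref{thm:abstract}.\qed

\subsection{Application to the plates}\label{subsec:plates}
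Let $X=\Omega$ and let $Q=(H^1_{D,0})^2$, with the distance of $L^2$. The state is $q=\bm u-\bm w(t)$. Take $\bm\alpha\equiv0$, $\delta(q)=|q_1-q_2|$, and
\[
E(t,q)=\mc E(q+\bm w(t)),\qquad P(t,q)=\sum_{i=1}^2\int_\Omega\C_ie(q_i+w(t)):e(\dot w(t))\d x .
\]
By \eqref{korn} the sets $Q_R$ are bounded in $H^1$, so on them convergence in $L^2$ is weak convergence in $H^1$. This gives (A1), and (A2) with $g=C\|\dot w\|_{H^1}$. Condition (A3) holds with $p_k=p$. Statements (i) and (ii) of Theorem~\ref{mainthm} now follow from Theorem~\ref{thm:abstract}.

Statements (iii) and (iv) follow the ideas of \cite{Riva}, although no regularization of $\Phi$ is needed. Let $\Phi(\cdot,z)$ be $L$-Lipschitz for all $z$, and let $\bm u$ minimize $\mc F(t,\cdot,\gamma)$. Replacing $u_i$ by $u_i\pm h\varphi$, with $\varphi\in C_c^\infty(\Omega;\R^n)$, and letting $h\to0$, we get $|\int_\Omega\C_ie(u_i):e(\varphi)\d x|\le L\|\varphi\|_{L^1}$. Hence
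\begin{equation}\label{EL}
\|\div(\C_ie(u_i))\|_{L^\infty(\Omega)}\le L .
\end{equation}
For continuous tensors, the interior estimate of \cite[Theorem~7.2]{GM} (see also \cite[Theorem~2.4]{Riva}), applied on cubes compactly contained in $\Omega$, gives
\[
\|\nabla u_i\|_{L^p(\Omega')}\le C(p,\Omega')\big(\|\div(\C_ie(u_i))\|_{L^\infty(\Omega)}+\|\nabla u_i\|_{L^2(\Omega)}\big)
\]
for all $p\in(2,+\infty)$ and $\Omega'\subset\subset\Omega$. Comparison with $\bm w(t)$ bounds $\bm u$ in $H^1$. By the Sobolev embedding,
\begin{equation}\label{holder}
\|\bm u\|_{C^{0,\vartheta}(\overline{\Omega'})}\le C(\vartheta,\Omega'),\qquad\text{independently of $t$ and $\gamma$.}
\end{equation}
The supremum of a family in $C^0(\Omega)$ is that of a countable dense subfamily, so it agrees with the essential supremum. This proves (iii).

Under the assumption of (iv), the function $\xi\mapsto\Phi(|\xi|,z)+\lambda|\xi|^2/2$ is convex on $\R^n$. So $F(s,\cdot,\gamma)$ is uniformly convex in $H^1$, with modulus $c_*:=c/K_2^2-2\lambda>0$. For $s\le t$, conditions (GS), ($\Phi2$) and (EB) give
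\begin{align*}
\frac{c_*}2\|q(t)-q(s)\|_{H^1}^2&\le F(s,q(t),\delta_h(t))-F(s,q(s),\delta_h(s))\\
&=\int_s^t\big(P(r,q(r))-P(r,q(t))\big)\d r\\
&\le C\sup_{r\in[s,t]}\|q(t)-q(r)\|_{H^1}\int_s^t\|\dot w\|_{H^1}\d r .
\end{align*}
Taking the supremum over $s\in[s_0,t]$ yields $\|q(t)-q(s_0)\|_{H^1}\le C\int_{s_0}^t\|\dot w\|_{H^1}\d r$. This proves (iv).\qed

\begin{rmk}
Theorem~\ref{thm:abstract} also covers a cohesive crack along a prescribed path. Let two Lipschitz elastic bodies, each with a Dirichlet boundary part, share a boundary portion $\Sigma$. Take $X=\Sigma$, $\mu=\mc H^{n-1}$, and let $\delta$ be the modulus of the jump across $\Sigma$. Then (A1) follows from compactness of the trace, and (A2), (A3) hold as above. So, under ($\Phi1$)--($\Phi3$), evolutions with the true maximal opening exist, and a formulation with Young measures as in \cite{CT} is not needed.
\end{rmk}

\section{Gradient damage model}\label{sec:damage}

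Let now each plate carry a damage variable $\alpha_i$ with values in $[0,1]$. The tensors $\C_i(x,\alpha)$ are measurable in $x$, continuous in $\alpha$, and satisfy (C) uniformly in $\alpha$. Given $r\in(1,+\infty)$ and nonnegative $f_i\in C^0([0,1])$, we set $\mc A:=W^{1,r}(\Omega;[0,1])^2$ and
\begin{gather*}
\widetilde{\mc E}(\bm u,\bm\alpha):=\sum_{i=1}^2\int_\Omega\Big(\frac12\C_i(x,\alpha_i)e(u_i):e(u_i)+f_i(\alpha_i)+\frac1r|\nabla\alpha_i|^r\Big)\d x,\\
\mc G(\bm u,\bm\alpha,\gamma):=\widetilde{\mc E}(\bm u,\bm\alpha)+\mc K(|u_1-u_2|,\gamma).
\end{gather*}
A pair $(\bm u,\bm\alpha)\in(H^1_{D,w(t)})^2\times\mc A$ is $(t,\gamma)$-stable if $\mc G(\bm u,\bm\alpha,\gamma)\le\mc G(\bm v,\bm\beta,\gamma)$ for all $(\bm v,\bm\beta)$ in the same space with $\bm\beta\ge\bm\alpha$.

\begin{thm}\label{thm:damage}
Assume \textup{($\Phi1$)--($\Phi3$)} and \eqref{loading}, and let $(\bm u^0,\bm\alpha^0)$ be $(0,|u_1^0-u_2^0|)$-stable. Then there is a measurable map
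\[
(\bm u,\bm\alpha)\in B([0,T];H^1(\Omega;\R^n)^2\times W^{1,r}(\Omega)^2)
\]
with initial value $(\bm u^0,\bm\alpha^0)$ and with $\bm\alpha$ nondecreasing, such that for all $t$ the pair $(\bm u(t),\bm\alpha(t))$ is $(t,\delta_h(t))$-stable and
\[
\mc G(\bm u(t),\bm\alpha(t),\delta_h(t))=\mc G(\bm u^0,\bm\alpha^0,\delta_h(0))+\int_0^t\sum_{i=1}^2\int_\Omega\C_i(x,\alpha_i)e(u_i):e(\dot w)\d x\d s .
\]
Furthermore, if an evolution has these properties with some $\gamma$ as in Definition~\ref{def:sol} in place of $\delta_h$, then $D(\gamma)=D(\delta_h)$.
\end{thm}

For the densities of \cite{Riva} the function $D$ is strictly increasing. Thus the fictitious variable in \cite[Theorem~4.1]{Riva} always equals the history slip.

\begin{proof}
We apply Theorem~\ref{thm:abstract} with $Q=(H^1_{D,0})^2\times\mc A$, endowed with the distance of $L^2$, and with $E(t,(\bm v,\bm\alpha))=\widetilde{\mc E}(\bm v+\bm w(t),\bm\alpha)$.

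A sequence in $Q_R$ has a subsequence converging weakly in $H^1\times W^{1,r}$, strongly in $L^2$ and almost everywhere. We drop the index $i$. Along such a subsequence $\C(\alpha_k)\xi\to\C(\alpha)\xi$ strongly in $L^2$, for every $\xi\in L^2(\Omega;\R^{n\times n}_{\rm sym})$. This shows that the power is continuous on $Q_R$, and (A2) follows as before. If $e_k\rightharpoonup e$ denote the strains, the inequality
\[
\C(\alpha_k)e_k:e_k\ge2\C(\alpha_k)e:e_k-\C(\alpha_k)e:e
\]
shows that the elastic term is lower semicontinuous. The other terms are standard, so (A1) holds.

For (A3) we use the recovery sequence of Thomas and Mielke \cite{TM}. We keep the displacement of the competitor. If $\beta\ge\alpha$ is one of its damage components, we put
\[
\eps_k:=\|\alpha_k-\alpha\|_{L^1}^{1/2}+\frac1k,\qquad\beta_k:=\alpha_k\vee\big((\beta+\eps_k)\wedge1\big),\qquad A_k:=\{\alpha_k\le\beta+\eps_k\}.
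\]
Then $\beta_k\ge\alpha_k$, $\beta_k\to\beta$ in $L^2$, and $|\Omega\setminus A_k|\le\|\alpha_k-\alpha\|_{L^1}/\eps_k\to0$. In particular $\chi_{A_k}\nabla\alpha_k\rightharpoonup\nabla\alpha$ in $L^r$. We have $|\nabla\beta_k|\le|\nabla\beta|$ a.e.\ in $A_k$, and $\beta_k=\alpha_k$ outside $A_k$. Therefore
\begin{align*}
\limsup_{k\to\infty}\int_\Omega\big(|\nabla\beta_k|^r-|\nabla\alpha_k|^r\big)\d x&\le\int_\Omega|\nabla\beta|^r\d x-\liminf_{k\to\infty}\int_{A_k}|\nabla\alpha_k|^r\d x\\
&\le\int_\Omega\big(|\nabla\beta|^r-|\nabla\alpha|^r\big)\d x .
\end{align*}
The remaining terms of $E(0,\cdot)$ converge along the competitors and are lower semicontinuous along the given sequence. This proves (A3).
\end{proof}

\section{The role of the structural condition}\label{sec:sharp}

\subsection{A qualitative condition and mixed-mode interfaces}
When elliptic regularity is available, ($\Phi3$) can be replaced by a weaker, purely qualitative condition. We prove this in the setting of Freddi and Riva \cite{FR}, who constructed generalized solutions.

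Let $\mathfrak g\colon\R^n\to[0,+\infty)^d$ be Lipschitz, and replace $|u_1-u_2|$ everywhere by $\delta=\mathfrak g(u_1-u_2)$. Inequalities and suprema are taken componentwise. The density is a bounded Carath\'eodory function $\Phi(x,y,z)\ge0$ on $\Omega\times[0,+\infty)^d\times[0,+\infty)^d$. It is Lipschitz in $y$, uniformly in $(x,z)$, and satisfies ($\Phi2$) for a.e.\ $x$. Instead of ($\Phi3$) we assume, for a.e.\ $x$:
\begin{itemize}
\item[($\Phi3'$)] if $y\le z\le z'$ and $\Phi(x,y,z)=\Phi(x,y,z')$, then $\Phi(x,\cdot,z)=\Phi(x,\cdot,z')$.
\end{itemize}
This holds, for instance, if $\Phi(x,y,\cdot)$ is strictly increasing in each component on $\{z\ge y\}$.

\begin{thm}\label{thm:mixed}
Let $\Phi$ and $\mathfrak g$ be as above. Assume \textup{(C)} and \eqref{loading}, and let the $\C_i$ be continuous in $\Omega$. Then every stable $\bm u^0$ is the initial value of an energetic solution.
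\end{thm}

\begin{proof}
We construct a generalized solution and then modify it at countably many times. For fixed $x$, write $z\sim z'$ if $\Phi(x,\cdot,z)=\Phi(x,\cdot,z')$. We shall use that
\begin{equation}\label{congruence}
z\le z',\quad z\sim z'\quad\Longrightarrow\quad z\vee m\sim z'\vee m\quad\text{for every }m .
\end{equation}
Indeed, for $y=z\vee m$ we have $\Phi(x,y,z'\vee m)=\Phi(x,y,z')=\Phi(x,y,z)=\Phi(x,y,z\vee m)$, and ($\Phi3'$) applies.

\emph{Step 1: a generalized solution.} We use the notation of Section~\ref{subsec:plates}. The proof of \eqref{holder} is unchanged. So all stable states lie in one set $Q_R$, and their slips are locally equibounded and equicontinuous. Suppose that $q_k\to q$, $t_k\to t$, $\gamma_k\to\gamma$ pointwise, and $q_k$ is $(t_k,\gamma_k)$-stable. Then $q$ is $(t,\gamma)$-stable and, testing with $q$, we see that $F(t_k,q_k,\gamma_k)\to F(t,q,\gamma)$. We call this the closure property.

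Run the scheme of Section~\ref{subsec:scheme}. The functions $\gamma^\tau(t)$ are maxima of slips of stable states, so they are locally equibounded and equicontinuous too. Helly's theorem at a countable dense set of points $x$ gives $\tau_k\to0$ such that $\gamma^{\tau_k}(t)\to\gamma(t)$ locally uniformly for all $t$. The proofs of Propositions~\ref{prop:discrete} and~\ref{prop:limit} and of \eqref{lower} now apply, with dominated convergence in place of Lemma~\ref{lemma:cont}. They give a generalized solution $(q,\gamma)$. Its energy $F_*(t):=F(t,q(t),\gamma(t))$ is continuous.

\emph{Step 2: jumps.} Let $J$ be the countable set consisting of $0$, $T$ and the discontinuities of $\gamma\colon[0,T]\to C^0(\Omega)^d$. For $s\in J$ let $\gamma^\pm(s)$ be the one-sided limits. Let $q^\pm(s)$ be limits of $q$ along sequences of times outside $J$ tending to $s^\pm$. At $0^-$ and $T^+$ we use the values at $0$ and $T$. We have $\delta(q^+)\le\gamma^+$, and the closure property gives
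\[
F_*(s)=F(s,q^-,\gamma^-)\le F(s,q^+,\gamma^-\vee\delta(q^+))\le F(s,q^+,\gamma^+)=F_*(s).
\]
By ($\Phi3'$), for a.e.\ $x$ we obtain
\begin{equation}\label{jumprel}
\gamma^+(s)\sim\gamma^-(s)\vee\delta(q^+(s))\qquad\text{for all }s\in J .
\end{equation}
We redefine $(q,\gamma)(s):=(q^+,\gamma^+)(s)$ for $s\in J\setminus\{0\}$.

\emph{Step 3: inserting the missing states.} Let $\Gamma\subseteq[0,T]\times Q_R$ be the set of cluster points of all sequences $(t_k,q^{\tau_k}(t_k))$. Let $(s,p)\in\Gamma$ with $s\notin J$. By monotonicity $\gamma^{\tau_k}(t_k)\to\gamma(s)$ whenever $t_k\to s$. Hence $p$ is $(s,\gamma(s))$-stable and $\delta(p)\le\gamma(s)$.

Let $(U_i)$ be a countable base of $[0,T]\times Q_R$, and let $T_i$ be the projection of $U_i\cap\Gamma$ on $[0,T]$. Let $J'$ be the union of $J$ and of those $T_i$ which are countable. For every other $i$ choose $(s_i,p_i)\in U_i\cap\Gamma$. We can do so with the $s_i$ distinct, outside $J$, and outside the sequence defining $q^+(0)$. Redefine $q(s_i):=p_i$.

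We have changed $(q,\gamma)$ at countably many positive times, preserving stability and energy. So it is still a generalized solution. Its history slip is a pointwise supremum, and for $t>0$ it satisfies
\begin{align}
\delta(q^+(s))&\le\delta_h(t)&&\text{if }s\in J,\ s\le t,\label{seen1}\\
\delta(p)&\le\delta_h(t)&&\text{if }(s,p)\in\Gamma,\ s\notin J',\ s<t.\label{seen2}
\end{align}
For \eqref{seen2}, note that every neighbourhood of such a point $(s,p)$ contains some $(s_i,p_i)$.

\emph{Step 4: conclusion.} Fix $t>0$ and a point $x$ at which \eqref{jumprel} and the assumptions on $\Phi$ hold. Put $m:=\delta_h(t,x)$ and
\[
f(s):=\Phi(x,0,\gamma(s,x)\vee m),\qquad s\in[0,t].
\]
By \eqref{jumprel}, \eqref{seen1} and \eqref{congruence}, the function $f$ is continuous.

Let $s\in(0,t)\setminus J'$, and let $l$ be a component with $\gamma_l(s,x)>m_l$. We claim that $\gamma_l(\cdot,x)$ is constant near $s$. Otherwise, along a subsequence, there are grid times $t_k\to s$ at which $\gamma_l^{\tau_k}(\cdot,x)$ increases, so that $\delta_l(q^{\tau_k}(t_k))(x)=\gamma_l^{\tau_k}(t_k,x)$. In the limit we find $(s,p)\in\Gamma$ with $\delta_l(p)(x)=\gamma_l(s,x)>m_l$, against \eqref{seen2}.

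It follows that $f$ is locally constant on $(0,t)$, except possibly on $J'$ and at the $d$ times $\inf\{s:\gamma_l(s,x)>m_l\}$. Its range is thus countable, and by continuity $f$ is constant. So $\Phi(x,0,\gamma(t,x))=\Phi(x,0,m)$, and ($\Phi3'$) gives $\gamma(t,x)\sim\delta_h(t,x)$. Hence $F(t,\cdot,\gamma(t))=F(t,\cdot,\delta_h(t))$, and $q+\bm w$ is an energetic solution.
\end{proof}

We leave open whether ($\Phi3'$) is enough in the generality of Theorems~\ref{mainthm}(i) and~\ref{thm:damage}.

\subsection{An example of nonexistence}
We return to the setting of Section~\ref{sec:setting}, with $n=1$. Let $\Omega=(0,L)$, $\partial_D\Omega=\{0,L\}$ and $w(t,x)=\ell(t)x/L$. The $\C_i$ are now positive functions. For the slip $v=u_1-u_2\in H^1_0(\Omega)$ put
\begin{gather*}
b:=\frac{\C_1}{\C_1+\C_2},\qquad\bar c:=\frac{\C_1\C_2}{\C_1+\C_2},\\
\kappa:=\Big(\int_\Omega\frac{2\d x}{\C_1+\C_2}\Big)^{-1},\qquad M(v):=-\int_\Omega bv'\d x .
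\end{gather*}
We have $\C_1(u_1')^2+\C_2(u_2')^2=(\C_1+\C_2)(u_2'+bv')^2+\bar c(v')^2$ and $\int_\Omega(u_2'+bv')\d x=\ell(t)-M(v)$. So the least elastic energy compatible with a given slip is
\begin{equation}\label{reduced}
\kappa\big(\ell(t)-M(v)\big)^2+\frac12\int_\Omega\bar c\,(v')^2\d x .
\end{equation}

\begin{thm}\label{thm:counter}
There are an interval $\Omega$, smooth positive $\C_1,\C_2$ on $\overline\Omega$, a smooth loading, a stable initial datum, and a Lipschitz density $\Phi$, nondecreasing in both variables and satisfying \textup{($\Phi1$)}, \textup{($\Phi2$)} and $\Phi(0,0)=0$, such that no energetic solution exists on $[0,T]$, for any $T>0$.
\end{thm}

The idea is to have four minimizers at $t=0$, numbered $0,\dots,3$, where $0$ is the initial state. The history left by $1$ penalizes $2$, that of $2$ penalizes $3$, and that of $3$ penalizes $1$, but not conversely. A solution can then visit only one of these three for small times. An oscillating load makes one of the other two preferable.

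\begin{proof}
\emph{Step 1: the density.} For a small $\eta>0$ consider the points of $\R^5$
\begin{align*}
y^0&=(10,0,30,0,50),&y^1&=(14-2\eta,0,30,0,46),\\
y^2&=(5,0,35-\eta,0,50),&y^3&=(10,0,24,0,56+\eta).
\end{align*}
With $M_0(y):=y_1-y_2+y_3-y_4+y_5$ we have
\[
M_0(y^k)=90+\sigma_k\eta,\qquad(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(0,-2,-1,1).
\]
Let $\Lambda$ be the set of the nine positive coordinates of these points. Let $\psi_*$ be the convex piecewise affine function with $\psi_*(0)=0$, slopes $1,2,3,4$ and corners at $20,40,60$. For $\theta\in[-\eta,\eta]^3$ set
\[
\psi(s):=\psi_*(s)-\sum_{\xi\in\Lambda}d_\xi\,(1-|s-\xi|)^+,\qquad\Phi(s,z):=\Big(\psi(s)+\tfrac12(z-s-7)^+\Big)\wedge300 .
\]
Here $d_\xi=\frac14+\theta_k$ for $\xi=y^k_{2k-1}$, $k=1,2,3$, and $d_\xi=\frac14$ for the other six values. If $\eta\le1/8$, the slopes of $\psi$ lie in $[5/8,4]$. Hence $\Phi$ has all the properties in the statement.

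\emph{Step 2: a finite-dimensional problem.} Let $(L_1,\dots,L_5):=(1,2,\frac12,2,\frac13)$, $\ell_0:=90+\frac12$, and
\[
G_0(y):=(\ell_0-M_0(y))^2+\sum_{i=1}^5L_i\Phi(|y_i|,0).
\]
We have $G_0(y^0)<60$, while $G_0\ge100$ wherever the truncation at $300$ is active. Elsewhere, up to an additive constant,
\begin{equation}\label{G0}
G_0(y)=(M_0(y)-90)^2+\sum_{i=1}^5\big(L_i\psi(|y_i|)+(-1)^iy_i\big).
\end{equation}
Let first $\eta=0$. The terms with $i=2,4$ are minimal only at $0$. Those with $i=1,3,5$ are minimal exactly on $\{5,10,14\}$, $\{24,30,35\}$ and $\{46,50,56\}$, respectively. Only four of the resulting triples have sum $90$. So the minimizers of $G_0$ are exactly $y^0,\dots,y^3$.

Let $V_k$ be the closed cube with centre $y^k$ and side $1$. As $\eta\to0$, the function $G_0$ converges to the one just considered, uniformly in $y$ and $\theta$. We may therefore fix $\eta\in(0,1/100)$ and $c_0>0$ such that, for all $\theta$,
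\begin{equation}\label{outside}
G_0\ge G_0(y^0)+c_0\qquad\text{outside }V_0\cup\dots\cup V_3 .
\end{equation}
In $V_k$ each term of the sum in \eqref{G0} grows away from $y_i^k$ with slope at least $1/24$. The first term is convex, with partial derivatives at most $4\eta$ in modulus at $y^k$. Hence
\begin{align}
G_0(y)-G_0(y^k)&\ge\big(\tfrac1{24}-4\eta\big)|y-y^k|&&\text{for }y\in V_k,\label{inside}\\
G_0(y^k)-G_0(y^0)&=\sigma_k^2\eta^2-L_{2k-1}\theta_k&&\text{for }k=1,2,3.\label{levels}
\end{align}

\emph{Step 3: the plates.} For a small $\eps>0$, let $\Omega$ consist of the consecutive intervals $B_0,I_1,B_1,\dots,I_5,B_5$, with $|B_j|=\eps$ and $|I_i|=L_i$. On $B_j$ let $(\C_1,\C_2)$ equal $(12\eps,\eps^{3/2})$ if $j$ is odd, and $(\eps^{3/2},12\eps)$ if $j$ is even. Extend both coefficients to smooth positive functions, so large that
\[
\sum_{i=1}^5\int_{I_i}\frac{\d x}{\bar c}=\sum_{i=1}^5\int_{I_i}\Big(\frac1{\C_1}+\frac1{\C_2}\Big)\d x\le\eps .
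\]
Take $\ell(t):=\ell_0+e^{-1/t}\sin(1/t)$, with $\ell(0)=\ell_0$. By \eqref{reduced}, minimizing $\mc F(0,\cdot,0)$ amounts to minimizing
\[
G(v):=\kappa(\ell_0-M(v))^2+\frac12\int_\Omega\bar c\,(v')^2\d x+\int_\Omega\Phi(|v|,0)\d x .
\]

In this step $o(1)$ refers to $\eps\to0$ and is uniform in $\theta$. Note that $\kappa=1+o(1)$. Let $y(v)\in\R^5$ list the values of $v$ at the midpoints of the $I_i$. Conversely, let $v_y\in H_0^1(\Omega)$ be equal to $y_i$ on $I_i$ and affine on each $B_j$. If $G(v)\le100$, the Cauchy--Schwarz inequality gives
\[
\int_{I_i}|v'|\d x\le C\eps^{1/2},\qquad\int_{B_j}|v'|\d x\le C\eps^{-1/4}.
\]
On $B_j$ the function $b$ is within $\eps^{1/2}$ of $1$ if $j$ is odd, and of $0$ if $j$ is even. Consequently
\begin{equation}\label{liminf}
M(v)=M_0(y(v))+o(1),\qquad G(v)\ge G_0(y(v))-o(1),\qquad\text{if }G(v)\le100 .
\end{equation}
Since $\bar c\le\eps^{3/2}$ on $B_j$, we also have $G(v_{y^k})=G_0(y^k)+o(1)$. Thus the numbers
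\[
g_k(\theta):=\min\{G(v):y(v)\in V_k\},
\]
which depend continuously on $\theta$, equal $G_0(y^k)+o(1)$. By \eqref{levels}, the map
\[
\theta\mapsto\Big(\theta_k+\frac{g_k(\theta)-g_0(\theta)}{L_{2k-1}}\Big)_{k=1,2,3}=(4,2,3)\,\eta^2+o(1)
\]
sends $[-\eta,\eta]^3$ into itself for small $\eps$. We take for $\theta$ a fixed point, given by Brouwer's theorem. Then $g_0=g_1=g_2=g_3$. By \eqref{outside} and \eqref{liminf}, this common value is $G_*:=\min G$. So $G$ has global minimizers $v^0,\dots,v^3$ with $y(v^k)\in V_k$.

Now let $v$ be the slip of a minimizer of some $\mc F(t,\cdot,\gamma)$, and suppose that $G(v)\le G_*+\eps$. By \eqref{outside}, \eqref{inside} and \eqref{liminf}, we have $y(v)=y^k+o(1)$ for some $k$. By \eqref{EL}, $|v''|\le C\eps^{-3/2}$ on each $B_j$, so there $v$ is within $C\eps^{1/2}$ of its affine interpolant. We can therefore fix $\eps$ so small that every such $v$ satisfies, for some $k$,
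\begin{equation}\label{type}
\|v-v_{y^k}\|_{L^\infty}\le\frac14,\qquad|M(v)-90-\sigma_k\eta|\le\frac\eta4 .
\end{equation}
We then say that $v$ has type $k$. In particular, $v^k$ has type $k$.

\emph{Step 4: nonexistence.} Let $\bm u^0$ be the minimizer of $\mc F(0,\cdot,0)$ with slip $v^0$. It is stable by Remark~\ref{rmk:stable}. Suppose that an energetic solution starts from $\bm u^0$, and let $v(t)$ be its slip. Put
\[
H(t,v):=\mc K(|v|,\delta_h(t))-\mc K(|v|,0)\ge0 .
\]
By (GS) and \eqref{reduced}, $v(t)$ minimizes
\begin{equation}\label{perturbed}
v\mapsto G(v)+H(t,v)+\kappa\,(\ell(t)-\ell_0)\big(\ell(t)+\ell_0-2M(v)\big).
\end{equation}
By (EB) the minimum value tends to $G_*$ as $t\to0^+$. Hence $G(v(t))\to G_*$ and $H(t,v(t))\to0$. In particular $v(t)$ has a type for all small $t$. Let $\mc S$ be the set of types which occur at arbitrarily small positive times.

If $(j,k)$ is one of $(1,2)$, $(2,3)$, $(3,1)$, then $y_i^j-y_i^k\ge9-2\eta$ for some $i$. Suppose that $j,k\in\mc S$. Then $\delta_h(t)\ge y_i^j-\frac14$ on $I_i$ for all $t>0$. At each time of type $k$ we get $\delta_h(t)\ge|v(t)|+8$ on $I_i$, and so $H(t,v(t))\ge1/6$. This is impossible for small $t$. Therefore $\mc S\subseteq\{0,k\}$ for some $k\in\{1,2,3\}$.

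Let $k'=3,1,2$ for $k=1,2,3$, respectively. By inspection, $y_i^0\vee y_i^k\le y_i^{k'}+6+\eta$ for all $i$. For small $t$ only the types $0$ and $k$ occur in $[0,t]$, so \eqref{type} gives
\[
\delta_h(t)\le v_{y^0}\vee v_{y^k}+\tfrac14\le|v^{k'}|+7 .
\]
Thus $H(t,v^{k'})=0$. Testing \eqref{perturbed} with $v^{k'}$, and using $G(v(t))\ge G(v^{k'})$, we obtain
\[
(\ell(t)-\ell_0)\big(M(v(t))-M(v^{k'})\big)\ge0\qquad\text{for all small }t>0 .
\]
In each of the three cases $\sigma_{k'}$ has distance at least $1$ from the interval with endpoints $\sigma_0$ and $\sigma_k$. By \eqref{type}, the second factor is therefore nonzero and of constant sign. The first factor changes sign at arbitrarily small times, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:jump}
Formula \eqref{reduced} also shows that time continuity fails in general, even for the exponential law. Take $L=1$, $\C_1=(1+x)/3$, $\C_2=1-\C_1$, $\ell(t)=t$, $\bm u^0=\bm0$, and \eqref{Phi} with $\psi(z)=1-e^{-\rho z}$. Then $\kappa=\frac12$, $M(v)=\frac13\int_\Omega v\d x$, and the power is $t-M(v(t))$. Since $\Phi(y,z)\ge\psi(z)/2$, the energy balance gives
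\[
\frac12\int_\Omega\psi(\delta_h(t))\d x\le tM(v(t))-\int_0^tM(v(s))\d s\le T\int_\Omega\delta_h(t)\d x .
\]
We have $\psi(z)\ge\rho z/2$ on $[0,1/\rho]$. So, if $\rho>4T$, the norm $\|\delta_h(t)\|_{L^\infty}$ never lies in $(0,1/\rho]$. On the other hand, comparison with a fixed slip with $M(v)=1$ shows that $v=0$ is not a minimizer at time $T$, as soon as $T$ exceeds a constant independent of $\rho$. For such $T$ and $\rho$, every energetic solution is discontinuous in $H^1$.
\end{rmk}

\end{document}
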